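\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\lo}{\longrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
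\DeclareMathOperator{\Ham}{Ham}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\begin{document}

\title[Flexibility of Hamiltonian dynamics]{Flexibility of Hamiltonian dynamics on infinite dimensional tori, projective spaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Hilbert torus, on projective Hilbert space and on Hilbert space, the flow of an arbitrary vector field with bounded derivatives is a uniform limit of Hamiltonian flows. The Hamiltonians tend to zero uniformly, and each of them has bounded derivatives of all orders. Hence the Arnold conjecture fails on these spaces, even for approximate fixed points, and the Hamiltonian action need not have any Palais-Smale sequence. The $C^0$-rigidity of symplectic maps and the non-degeneracy of Hofer's metric fail as well. We also construct a star-shaped hypersurface, $C^1$-close to the Hilbert sphere, which carries no closed or almost closed characteristic.
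\end{abstract}

\maketitle

\section{Introduction}

Let $\Hm=\ell^2(\N,\C)$ carry its standard symplectic structure. Let $\Gamma\subset\Hm$ be the lattice of finitely supported sequences of Gaussian integers, $\T^\infty=\Hm/\Gamma$ the {\bf Hilbert torus} and $\PP(\Hm)$ the projective Hilbert space. We fix a closed connected symplectic manifold $M$, possibly a point, and denote by $\M$ one of the phase spaces
$$M\times\Hm\,,\qquad M\times\T^\infty\,,\qquad M\times\PP(\Hm)\,.$$
A function or vector field is of class $C_b^\infty$ if it is bounded and so is each of its derivatives. The flow of a Hamiltonian $H$ is denoted by $\varphi_H^t$.

\begin{thmm}[Main Theorem]\label{main}
Let $X_t$, $t\in[0,1]$, be any time dependent vector field of class $C_b^\infty$ on $\M$, with flow $f^t$. For every $\delta>0$ there is $H\in C_b^\infty([0,1]\times\M)$ such that
$$|H_t(u)|<\delta\quad\text{and}\quad\dist\big(\varphi_H^t(u),f^t(u)\big)<\delta\qquad\text{for all }t\in[0,1],\ u\in\M\,.$$
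Moreover $H$ vanishes for $t$ near $0$ and $1$, and at all common zeros of the fields $X_s$.
\end{thmm}

The question behind this statement is how far the variational theory of periodic orbits reaches. On $\T^{2n}$ the Hamiltonian action $A_H$ is a strongly indefinite functional on the space of $H^{1/2}$-loops, and C. Conley and E. Zehnder \cite{CZ} proved the {\bf Arnold conjecture} by finding its critical points. M. Hecht \cite{He} showed that the Morse complex of $A_H$, in the sense of A. Abbondandolo and P. Majer \cite{AM1}, is isomorphic to the Floer complex. These constructions use that the nonlinear part of the gradient of $A_H$ is compact.

If the phase space is itself infinite dimensional, this compactness is lost. It can be restored by additional hypotheses, such as a smoothing nonlinearity. Under such hypotheses there are non-squeezing theorems \cite{Kuk,ST} and existence theorems for periodic orbits on $\PP(\Hm)$ and on products $M\times\Hm$ \cite{Fa,FL}. Without them one can only hope for approximate orbits, since bounded functions need not attain their infima.

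There is evidence for this weaker hope. If $H\in C_b^\infty(\M)$ is autonomous, Ekeland's principle yields $\inf_u\dist(\varphi_H^1(u),u)=0$. For strongly convex hypersurfaces of $\Hm$, Abbondandolo and Majer \cite{AM3} found {\bf almost closed characteristics} by a dual action principle, although closed ones may be absent. They suggest treating the general case by the direct action functional, and they name the production of Palais-Smale sequences as the difficulty. The next two theorems show that approximate orbits do not exist in general.

\begin{thmm}\label{arnold}
There are smooth 1-periodic Hamiltonians $H$ as follows.
\begin{enumerate}
\item On $M\times\T^\infty$: $H\in C_b^\infty$, $\dist(\varphi_H^1(u),u)\geq 1/3$ for all $u$, and there is no contractible orbit of any integer period.
\item On $M\times\PP(\Hm)$: $H\in C_b^\infty$ and $\dist(\varphi_H^n(u),u)\geq 1/10$ for all $u$ and all integers $n\geq1$.
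\item On $M\times\Hm$, for each sufficiently small $\theta>0$: $H-\frac\theta2|z|^2$ is of class $C_b^\infty$ with bounded support, and $\inf_u\dist(\varphi_H^1(u),u)>0$.
\end{enumerate}
\end{thmm}

So the fixed point theorems of Conley and Zehnder and of B. Fortune \cite{Fo} have no infinite dimensional version. On the torus the gradient of $A_H$ is even bounded away from zero, see Corollary \ref{PS}. Nor is there such a version of P. Rabinowitz's theorem \cite{Ra}, the star-shaped case of the {\bf Weinstein conjecture}.

\begin{thmm}\label{wein}
There are functions $F\in C_b^\infty(\Hm)$ of arbitrarily small $C^1$-norm with the following property. For $H(z)=\pi|z|^2+F(z)$ the level $\Sigma=H^{-1}(\pi)$ is strictly star-shaped, and
$$\inf\big\{|\varphi_H^t(z)-z|\ \big|\ z\in\Sigma,\ t\geq t_0\big\}>0\qquad\text{for every }t_0>0\,.$$
\end{thmm}

The Eliashberg-Gromov theorem and the non-degeneracy of Hofer's metric, for which we refer to \cite{HZ}, are lost too, see Corollary \ref{hofer}.

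The closest earlier result is due to Abbondandolo \cite{Ab}, who recently constructed a symplectomorphism of $\Hm$ mapping a large ball into a thin cylinder. Theorem \ref{main}, applied to a radial field, also squeezes balls, but embedding problems are not our subject. That Morse theory with infinite indices is flexible in the absence of further structure was shown for abstract functionals in \cite{AM2}.

Let us outline the construction. The field $X$ is dual to a 1-form $\lambda$, which is not closed in general. We find unitary operators $R(u)$ whose logarithmic derivative $R^*dR$ equals $ik\lambda$ times the identity, up to an error which is small compared with $k$. For matrices this is impossible, because the trace of $R^*dR$ is closed. Next we let a Hamiltonian apply $R(u)$ to a small part of the state, the {\bf reservoir}. It consists of the first $\ee$ units of mass of a function in $L^2([0,1])$ with values in a Hilbert space. The recoil moves $u$ by about $k\ee X(u)$, whatever the state of the reservoir is, while the reservoir itself moves by about $\sqrt\ee$. After $1/(k\ee)$ steps with mutually orthogonal reservoirs the recoils add up to the flow of $X$, and the other displacements add up to only $k^{-1/2}$. For Theorem \ref{wein} we replace time by an operator valued angle along the Hopf fibres.

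Two ingredients are borrowed. Lemma \ref{swindle} is an explicit form of the absorption arguments of A. Pe\l czy\'nski \cite{Pe} and N. Kuiper \cite{Kui}. Cutting a function at a prescribed amount of mass is a known way to produce Lipschitz retractions in metric fixed point theory, see \cite{GK}.

\section{The reservoir Hamiltonians}

In this section we construct the Hamiltonians which perform a single step.

\subsection{The analytical setting}

Hermitian products are antilinear in the first entry, and the symplectic form of $\Hm$ is $\im\langle\cdot,\cdot\rangle$. For a 1-form $\lambda$ we define $\lambda^\sharp$ by $i_{\lambda^\sharp}\omega=-\lambda$. Thus $X_H=(dH)^\sharp$, which on $\Hm$ equals $i\nabla H$.

We embed $M$ into some $\R^d$ and compute on
$$\Ee=M\times\Hm\subset\R^d\times\Hm\,,\qquad u=(p,z)\,.$$
Sums and norms are taken in the ambient space, and $c_\omega$ denotes the supremum of the norm of $\sharp$. Derivatives along $M$ are measured in a fixed finite atlas. Maps of class $C_b^\infty$ from $\Ee$ to a Banach space are Lipschitz continuous.

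We write $\M=\Ee_0/\Gc$. For the first two phase spaces $\Ee_0=\Ee$, and $\Gc$ is the trivial group or $\Gamma$. For the third, $\Ee_0=M\times\{|z|=1\}$ and $\Gc$ is the circle of unit complex numbers. The distance on $\M$ is the quotient distance, and the symplectic form of $\M$ pulls back to $\omega|_{\Ee_0}$.

The {\bf lift} of a function or 1-form on $\M$ is its pull-back to $\Ee$. In the projective case we pull back by $z\mapsto[z]$ and multiply by $\chi(|z|^2)$, where $\chi$ is supported in $(1/2,2)$ and equals $1$ near $1$. The class $C_b^\infty$ on $\M$ is defined by means of lifts. A vector field $X=\lambda^\sharp$ is lifted by lifting $\lambda$. The result is $\Gc$-invariant, tangent to $\Ee_0$, and projects to $X$. Conversely, the flow of a $\Gc$-invariant Hamiltonian on $\Ee$ preserves $\Ee_0$ and covers the flow of the induced Hamiltonian on $\M$. We keep the letters $X$ and $\lambda$ for the lifts, which are always of class $C_b^\infty$.

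\begin{lem}\label{ab}
There are a separable real Hilbert space $E$ and a smooth $\Gc$-invariant map $a:\Ee\lo E$ with $da\in C_b^\infty$, such that every lifted 1-form can be written as
$$\lambda=b\cdot da\,.$$
Here $b\in C_b^\infty(\Ee,E)$ is $\Gc$-invariant and vanishes where $\lambda$ does, and its $C^r$-norms are bounded in terms of those of $\lambda$.
\end{lem}
\begin{proof}
Write $\lambda=v_M\cdot dp+\re\langle v,dz\rangle$ with $v_M$ tangent to $M$. In the first two cases let $x_\nu$ run through the real coordinates of $z$ and set
$$a(u)=\Big(p,\ \tfrac1{2\pi}\big(e^{2\pi ix_\nu}-1\big)_\nu\Big)\in\R^d\times\ell^2\,.$$
This is an isometric immersion, so $b=da[v_M,v]$ will do.

In the projective case $v$ is equivariant and $\langle z,v\rangle=0$. Let $E$ be the product of $\R^d$ with the space of Hermitian Hilbert-Schmidt operators. Let $\chi_1$ have compact support and equal $1$ on $[0,3]$. Then we take
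$$a=\big(p,\ \chi_1(|z|^2)\,zz^*\big)\,,\qquad b=\Big(v_M,\ \frac{vz^*+zv^*}{2|z|^2}\Big)\,.\qedhere$$
\end{proof}

\subsection{Unitary operators with almost scalar derivative}

Let $K$ be an infinite dimensional separable complex Hilbert space. Choose isometries $S_1,S_2$ of $K$ whose ranges are orthogonal complements of each other. For bounded operators $V,W$ we set
$$T_V=1+V(S_1-1)V^*\,,\qquad \Wc(V,W)=T_VS_2^*W^*+VS_2T_W^*\,.$$

\begin{lem}\label{swindle}
We have $\Wc(e^{i\theta}V,e^{-i\theta}W)=e^{i\theta}\Wc(V,W)$. If $V$ and $W$ are isometries, then $\Wc(V,W)$ is unitary and
$$\|d\Wc(V,W)[\dot V,\dot W]\|\leq5\big(\|\dot V\|+\|\dot W\|\big)\,.$$
\end{lem}
\begin{proof}
The first identity holds since $T_V$ does not depend on the phase of $V$. If $V$ is an isometry, then $T_V=(1-VV^*)+VS_1V^*$ is an isometry onto the orthogonal complement of $\ran VS_2$. The same holds for $W$. Now $\Wc(V,W)$ maps $\ran WS_2$ isometrically onto $\ran T_V$, and $\ran T_W$ isometrically onto $\ran VS_2$. So it is unitary. The estimate follows from the Leibniz rule and $\|dT_V[\dot V]\|\leq4\|\dot V\|$.
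\end{proof}

\begin{lem}\label{univ}
Let $\Lambda=2\,b\cdot da$, where $(a,b)$ are the coordinates of $E\times E$. There is a smooth map $\Uc$ from $E\times E$ to the unitary operators on $K$ with $\Uc(a,0)=1$ and
$$\|d\Uc[v]-i\Lambda(v)\,\Uc\|\leq20|v|\,.$$
Each derivative of $\Uc$ is bounded on each set $\{|b|\leq c\}$.
\end{lem}
\begin{proof}
In the Fock space $\mathcal F=\bigoplus_{n\geq0}E_\C^{\otimes n}$ consider the coherent states
$$\xi(a,b)=e^{i\,a\cdot b-(|a|^2+|b|^2)/2}\sum_{n\geq0}\frac{(a-ib)^{\otimes n}}{\sqrt{n!}}\,.$$
The map $\xi$ is smooth, its derivatives are bounded on bounded sets, and
$$\langle\xi(a,b),\xi(a',b')\rangle=\exp\Big(-\tfrac12|a-a'|^2-\tfrac12|b-b'|^2+i(b+b')\cdot(a'-a)\Big)\,.$$
These products are invariant under translations in $a$. So such translations are induced by linear isometries of the closed span of the image of $\xi$. Hence the derivatives of $\xi$ are bounded on $\{|b|\leq c\}$.

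The formula also gives $|\xi|=1$ and $\langle\xi,d\xi\rangle=i\Lambda$. Expanding its squared modulus to second order, we find that the part of $d\xi[v]$ orthogonal to $\xi$ has length $|v|$. Thus $|d\xi[v]-i\Lambda(v)\xi|=|v|$.

Identify $\mathcal F\otimes K$ with $K$ and define isometries by $Vs=\xi(a,b)\otimes s$ and $Ws=\xi(a,-b)\otimes s$. Then
$$\|dV[v]-i\Lambda(v)V\|=\|dW[v]+i\Lambda(v)W\|=|v|\,.$$
By Lemma \ref{swindle} the derivative of $\Wc$ in the direction $(iV,-iW)$ is $i\Wc$. So the unitary operators $U=\Wc(V,W)$ satisfy $\|dU[v]-i\Lambda(v)U\|\leq10|v|$. Since $\Lambda$ vanishes for $b=0$, we can take $\Uc(a,b)=U(a,b)U(a,0)^*$.
\end{proof}

From now on we fix a smooth function $g\geq0$ with support in $(0,1)$ and $\int g=2$. We write $\mS^1=\R/\Z$.

\begin{defn}
Let $A_t(m,u)$, with $(t,m,u)\in\mS^1\times\R\times\Ee$, be a $C_b^\infty$-family of self-adjoint operators on $K$ which vanishes for $m\geq1$. Its {\bf propagator} is the solution of $\partial_tR_t=iA_tR_t$, $R_0=1$. We call $A$ a {\bf pump} for $\lambda$ of {\bf strength} $k$ and {\bf error} $\Delta>0$ if for all $m$, $u$ and $v\in T_u\Ee$
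\begin{equation}\label{pump}
\Big\|\int_0^1R_t^*\,d_uA_t[v]\,R_t\,dt-k\,g(m)\lambda_u(v)\Big\|\leq\Delta|v|\,.
\end{equation}
\end{defn}

\begin{prop}\label{exist}
Let $\lambda$ be a lifted 1-form, $q\geq1$ and $k\geq q^2$. There is a $\Gc$-invariant family $A$ with the following properties.
\begin{enumerate}
\item For every $\theta$ the shifted family $A_{t+\theta}$ is a pump for $\lambda$ of strength $k$ and error $C_0k/q$.
\item $\|A\|\leq C_0q$, and $A$ vanishes for $t$ near $0\in\mS^1$ and wherever $\lambda_u=0$.
\item $\|\partial_t^3A\|$ has a bound which is independent of $k$.
\end{enumerate}
The constant $C_0$ is independent of $k$ and $q$. It depends on $\lambda$ only through bounds for its $C^r$-norms, and so do the bounds for the derivatives of $A$.
\end{prop}
\begin{proof}
Let $\sigma:[0,1]\lo[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. With $a,b$ from Lemma \ref{ab} we set
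$$R_t(m,u)=\Uc\Big(\frac k{2q}\,a(u),\ q\,\sigma(t)g(m)\,b(u)\Big)\,,\qquad A_t=-i(\partial_tR_t)R_t^*$$
for $t\in[0,1]$, and we extend $A$ periodically. By Lemma \ref{univ} this family is of class $C_b^\infty$. The variable $t$ enters only the second argument of $\Uc$. This argument does not involve $k$, and $\Lambda$ vanishes in its direction. This gives $(ii)$ and $(iii)$.

Lemma \ref{univ} also yields
$$\|d_uR_t-ik\,\sigma(t)g(m)\lambda R_t\|\leq C(k/q+q)\leq2Ck/q\,.$$
Every propagator satisfies $\partial_t(R_t^*d_uR_t)=iR_t^*(d_uA_t)R_t$, so the integral in \eqref{pump} is $-i$ times the logarithmic derivative of the propagator at time one. For the shift by $\theta\in[0,1]$ this propagator is $R_\theta R_1R_\theta^*$. In the Leibniz rule the scalar terms of the two outer factors cancel, and $(i)$ follows.
\end{proof}

\subsection{The mass function}

Let $\Lc=L^2([0,1],K)$. The {\bf mass function} of $\zeta\in\Lc$ is
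$$m_\zeta(x)=\int_0^x|\zeta(y)|^2dy\,.$$
It is absolutely continuous, so for continuous $\beta$ we have
\begin{equation}\label{subst}
\int_0^x\beta(m_\zeta(y))\,|\zeta(y)|^2dy=\int_0^{m_\zeta(x)}\beta(m)\,dm\,.
\end{equation}
Let $A$ be a pump for $\lambda$ of strength $k$ and error $\Delta$, and let $X=\lambda^\sharp$. We define
\begin{equation}\label{G}
G_t(u,\zeta)=\frac12\int_0^1\big\langle\zeta(x),A_t(m_\zeta(x),u)\zeta(x)\big\rangle\,dx
\end{equation}
and its two partial Hamiltonian vector fields $Y_t=(d_uG_t)^\sharp$ and $Z_t=i\nabla_\zeta G_t$.

\begin{lem}\label{frozen}
The function $G$ has the following properties.
\begin{enumerate}
\item $G\in C_b^\infty(\mS^1\times\Ee\times\Lc)$, with bounds depending only on those of $A$, and $|G|\leq\sup\|A\|$. If $m_\zeta(x)\geq1$, then $G_t(u,\zeta)$ depends on $\zeta$ only through $\zeta|_{[0,x]}$.
\item $\re\langle\zeta(x),Z_t(u,\zeta)(x)\rangle=0$ for almost every $x$.
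\item If $u$ is fixed and $\dot\zeta=Z_t(u,\zeta)$, then $|\zeta(t)-\zeta(0)|\leq2$ and
$$\Big|\int_0^1Y_t(u,\zeta(t))\,dt-k\vartheta X(u)\Big|\leq\frac{c_\omega\Delta}2\,,\qquad\text{where }\vartheta=\frac12\int_0^{|\zeta(0)|^2}g\,.$$
\end{enumerate}
\end{lem}
\begin{proof}
The map $\zeta\mapsto m_\zeta$ is a bounded quadratic map into $C^0([0,1])$. By Taylor's formula, composition with $A$ is a smooth map between spaces of continuous functions. So $G$ is smooth. A derivative of $G$ is a finite sum of integrals of the form
$$\int_0^1\big\langle\zeta_1,(\partial^\alpha A)(m_\zeta,u)\zeta_2\big\rangle\prod_j\mu_j\,dx\,,\qquad\mu_j(x)=2\re\int_0^x\langle\zeta_j',\zeta_j''\rangle\,,$$
where each of $\zeta_1,\zeta_2,\zeta_j',\zeta_j''$ is either $\zeta$ or one of the directions of differentiation. The integrand vanishes outside the initial interval $\{m_\zeta<1\}$, and there $\zeta$ has $L^2$-norm at most $1$. This proves $(i)$.

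By Fubini's theorem
$$\nabla_\zeta G_t=\big(A_t(m_\zeta,u)+\phi_t[\zeta]\big)\zeta\,,\qquad\phi_t[\zeta](x)=\int_x^1\big\langle\zeta,\partial_mA_t(m_\zeta,u)\zeta\big\rangle\,dy\in\R\,,$$
which gives $(ii)$.

For $(iii)$ let $\zeta_0=\zeta(0)$, $m=m_{\zeta_0}$ and $\tilde\zeta(t)=R_t(m,u)\zeta_0$, pointwise in $x$. Then $m_{\tilde\zeta(t)}=m$. Multiplication by a function of modulus one changes neither $m_\zeta$ nor $\phi_t[\zeta]$. Therefore the solution is
$$\zeta(t)=\exp\Big(i\int_0^t\phi_s[\tilde\zeta(s)]\,ds\Big)\,\tilde\zeta(t)\,.$$
It equals $\zeta_0$ on $\{m\geq1\}$ and has norm at most $1$ on $\{m<1\}$. Hence $|\zeta(t)-\zeta_0|\leq2$. Furthermore
$$\int_0^1d_uG_t(u,\zeta(t))\,dt=\frac12\int_{\{m<1\}}\Big\langle\zeta_0,\Big(\int_0^1R_t^*\,d_uA_t\,R_t\,dt\Big)\zeta_0\Big\rangle\,dx\,.$$
Now apply \eqref{pump} and \eqref{subst}.
\end{proof}

\subsection{One period}

Let $P:\Hm\lo\Lc$ be complex linear with $PP^*=1$, let $c\in\Lc$ and $\ee>0$. The associated {\bf reservoir Hamiltonian} on $\Ee$ is
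\begin{equation}\label{model}
H_t(u)=\ee\,G_t\big(u,\zeta(u)\big)\,,\qquad\zeta(u)=\ee^{-1/2}(Pz-c)\,.
\end{equation}

\begin{prop}\label{step}
There is $\ee_0>0$, depending only on $\Delta$ and on the bounds for the derivatives of $A$, such that the following holds for $\ee<\ee_0$. Every orbit $u(t)$, $t\in[0,1]$, of \eqref{model} satisfies $|u(t)-u(0)|\leq4\sqrt\ee$ and
\begin{equation}\label{impulse}
\Big|\int_0^1Y_t\big(u(t),\zeta(u(t))\big)\,dt-k\vartheta X(u(0))\Big|\leq c_\omega\Delta\,.
\end{equation}
Here $\vartheta\in[0,1]$, and $\vartheta=1$ if $|Pz(0)-c|^2\geq\ee$. Moreover
\begin{equation}\label{onestep}
u(1)=u(0)+\ee k\vartheta X(u(0))+r+P^*e\,,\qquad|r|\leq c_\omega\ee\Delta\,,\quad|e|\leq3\sqrt\ee\,.
\end{equation}
\end{prop}
\begin{proof}
Write $\zeta(t)=\zeta(u(t))$, and let $P$ act on the $\Hm$-component of a vector. Hamilton's equation gives
\begin{equation}\label{eqs}
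\dot u=\ee\,Y_t(u,\zeta)+\sqrt\ee\,P^*Z_t(u,\zeta)\,,\qquad\dot\zeta=Z_t(u,\zeta)+\sqrt\ee\,PY_t(u,\zeta)\,.
\end{equation}
The fields $Y$ and $Z$ are bounded and Lipschitz continuous, and they do not depend on $\ee$, $P$ or $c$. So $u(t)=u(0)+O(\sqrt\ee)$.

Let $\zeta^0$ solve $\dot\zeta^0=Z_t(u(0),\zeta^0)$ with $\zeta^0(0)=\zeta(0)$. Gronwall's inequality yields $\zeta(t)=\zeta^0(t)+O(\sqrt\ee)$. Hence \eqref{impulse} follows from Lemma \ref{frozen}$(iii)$ for small $\ee$. Likewise
$$\int_0^tZ_s(u,\zeta)\,ds=\zeta^0(t)-\zeta^0(0)+O(\sqrt\ee)$$
has norm at most $3$. Integration of the first equation in \eqref{eqs} gives the remaining claims.
\end{proof}

In the next section we use the pumps of Proposition \ref{exist} with $k=q^2$ and write $h=k\ee$. The estimates then read
\begin{equation}\label{sizes}
|H|\leq\frac{C_1h}q\,,\qquad|r|\leq\frac{C_1h}q\,,\qquad|e|\leq\frac{3\sqrt h}q\,,\qquad|u(t)-u(0)|\leq\frac{4\sqrt h}q\,,
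\end{equation}
where $C_1$ is independent of $q$ and $h$.

\section{The approximation of flows}

Let $X_s=\lambda_s^\sharp$ be the lift of the field in Theorem \ref{main}. For $I\subset\N$ we denote by $\Hm_I\subset\Hm$ the corresponding coordinate subspace. Our aim is to realize one step of the Euler scheme, with the main error lying in a prescribed $\Hm_I$.

\begin{prop}\label{round}
For every $\eta>0$ there is $h_0>0$ with the following property. Let $h<h_0$, let $s\in[0,1]$, and let $I$ and $\N\setminus I$ be infinite. Then there is a $\Gc$-invariant $H\in C_b^\infty([0,1]\times\Ee)$, vanishing for $t$ near $0$ and $1$ and at the zeros of $X_s$, with $|H|\leq\eta h$. For all $u\in\Ee_0$ it satisfies $|\varphi_H^t(u)-u|\leq\eta\sqrt h$ and
$$\varphi_H^1(u)=u+hX_s(u)+r+e\,,\qquad|r|\leq\eta h\,,\quad e\in\Hm_I\,,\quad|e|\leq\eta\sqrt h\,.$$
\end{prop}

The task is to find $\Gc$-invariant reservoirs which contain enough mass. We drop the index $s$, as all bounds are uniform in $s$.

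\subsection{The torus and the Hilbert space}

In both cases we use $\Gamma$-periodic reservoirs. Split $I$ into infinite sets $I_1,I_2,\dots$ and put $I_{\geq n}=\bigcup_{l\geq n}I_l$. Let $\hat z\in z+\Gamma$ be the representative whose real coordinates lie in $[-\frac12,\frac12)$.

Choose a smooth $\Z[i]$-periodic function $\tau$ on $\C$ with $\tau(w)=|w|^2$ for $|w|\leq\frac14$, and with $\tau\geq\frac1{16}$ at distance at least $\frac14$ from $\Z[i]$. We set
$$\tau_n(z)=100\sum_{\nu\in I_{\geq n}}\tau(z_\nu)\quad\text{for }n\geq1\,,\qquad\tau_0=\infty\,.$$
At each point this sequence decreases to $0$. If $\tau_n(z)\leq4$, then
\begin{equation}\label{small}
\tau_n(z)=100\sum_{\nu\in I_{\geq n}}|\hat z_\nu|^2\qquad\text{and}\qquad|\hat z_\nu|\leq\tfrac15\quad\text{for }\nu\in I_{\geq n}\,.
\end{equation}
Since $\sqrt\tau$ is Lipschitz continuous, so is $\sqrt{\tau_n}$. The derivatives of $\tau_n$ of order at least two are bounded. These bounds are independent of $n$ and $I$.

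Let $\beta_1,\beta_2$ be smooth with values in $[0,1]$, such that $\beta_1=1$ on $[0,1]$, $\beta_1=0$ on $[2,\infty]$, $\beta_2=0$ on $[0,3]$ and $\beta_2=1$ on $[4,\infty]$. Define
$$\psi_n=\beta_1(\tau_n)\,\beta_2(\tau_{n-1})\,,\qquad\rho_2=\sum_{n\geq1}\psi_n\,,\qquad\rho_1=1-\rho_2\,.$$
For $n<n'$ we have $\tau_n\leq2$ on $\supp\psi_n$ and $\tau_n\geq3$ on $\supp\psi_{n'}$. So the mutual distances of these supports exceed a constant $r_0\in(0,\frac1{20}]$, which does not depend on $I$. Consequently $\rho_1,\rho_2$ are periodic functions of class $C_b^\infty$, with bounds independent of $I$.

For $l=1,2$ let $G^l$ be the function \eqref{G} for the pump associated with $\rho_l\lambda$. Let $P:\Hm\lo\Lc$ vanish on $\Hm_I^\perp$ and map each $\Hm_{I_n}$ unitarily onto $L^2([2^{-n},2^{1-n}],K)$. Let $P_n$ vanish on $\Hm_{I_n}^\perp$ and map $\Hm_{I_n}$ unitarily onto $\Lc$. Fix a unit vector $c_0\in\Lc$ and define
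\begin{align*}
H^1_t(u)&=\ee\,G^1_t\big(u,\ee^{-1/2}P\hat z\big)\,,\\
H^2_t(u)&=\ee\,G^2_t\big(u,\ee^{-1/2}(P_n\hat z-c_0)\big)\qquad\text{if }z\in\supp\psi_n\,,
\end{align*}
with $H^2=0$ elsewhere. Both functions are $\Gc$-invariant, and $H^l$ vanishes wherever $\rho_l\lambda$ does.

\begin{lem}\label{local}
Let $\ee\leq1/400$ and $z^0\in\supp\rho_l$. On the set $\{|z-z^0|<r_0\}$ the function $H^l$ agrees with a reservoir Hamiltonian \eqref{model}, whose data $P',c$ satisfy $\ran P'^*\subset\Hm_I$ and $|P'z^0-c|^2\geq\ee$.
\end{lem}
\begin{proof}
Put $\gamma=z^0-\hat z^0$. If $\tau_n(z^0)\leq4$ and $|z-z^0|<r_0$, then by \eqref{small} the vectors $\hat z$ and $z-\gamma$ have the same coordinates in $I_{\geq n}$.

Let $l=1$, and let $n\geq0$ be minimal with $\tau_{n+1}(z^0)<1$. If $\tau_n(z^0)>4$, then $\psi_{n+1}=1$ near $z^0$, which contradicts $z^0\in\supp\rho_1$. So $n\geq1$ and $1\leq\tau_n(z^0)\leq4$. Therefore $P\hat z$ and $P(z-\gamma)$ agree on $[0,2^{1-n}]$, and their norm on this interval is at least $\frac1{10}-r_0\geq\sqrt\ee$. By Lemma \ref{frozen}$(i)$ we can take $P'=P$ and $c=P\gamma$.

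Let $l=2$ and $z^0\in\supp\psi_n$. Our set meets no other $\supp\psi_{n'}$, and $G^2_t(u,\cdot)=0$ if $\rho_2(z)=0$. So we can take $P'=P_n$ and $c=P_n\gamma+c_0$. By \eqref{small} we have $|P'z^0-c|\geq\frac45$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{round} for $M\times\Hm$ and $M\times\T^\infty$]
By Lemma \ref{local} both $H^l$ are of class $C_b^\infty$. Assume $4\sqrt\ee<r_0$. Then Proposition \ref{step} applies to all orbits starting in $\supp\rho_l$, and the other orbits are constant. Hence for all $u$
$$\varphi^1_{H^l}(u)=u+h\,\rho_l(z)X(u)+r+e\,,\qquad e\in\Hm_I\,,$$
with the bounds \eqref{sizes}.

Let $H$ run through $H^1$ and then $H^2$ at double speed. We have $\rho_1+\rho_2=1$, and $\rho_2X$ is Lipschitz continuous. So $\varphi_H^1$ has the required form, with $|e|\leq6\sqrt h/q$ and $|r|\leq2C_1h/q+O(h^{3/2})$. It remains to choose first $q$ large and then $h_0$ small. Neither choice depends on $I$.
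\end{proof}

\subsection{The projective space}

Here invariance forces us to take $c=0$, so a given reservoir may be empty. We use $L$ slightly tilted reservoirs, of which at most one can lack mass.

\begin{proof}[Proof of Proposition \ref{round} for $M\times\PP(\Hm)$]
Identify both $\Hm_I$ and $\Hm_I^\perp$ with $\Lc$ and write $z=(z',z'')$ accordingly. For $L\in\N$ set
$$\alpha=100L\sqrt\ee\,,\qquad P_lz=\cos(l\alpha)\,z'+\sin(l\alpha)\,z''\,,\qquad l=1,\dots,L\,,$$
where $\ee$ is so small that $L\alpha\leq1$. Let $H^l$ be the reservoir Hamiltonian for the form $\lambda/L$, the map $P_l$ and $c=0$. It is invariant under the circle action, because the pump is invariant and $G$ does not depend on the phase of $\zeta$. Let $H$ run through $H^1,\dots,H^L$ at speed $L$.

Let $u_0=(p,z)\in\Ee_0$ and $u_l=\varphi^1_{H^l}(u_{l-1})$. By Proposition \ref{step} we have $|u_l-u_0|\leq4L\sqrt\ee$ and
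$$u_L=u_0+\sum_{l=1}^L\Big(\frac hL\,\vartheta_lX(u_{l-1})+r_l+P_l^*e_l\Big)\,.$$
If $\vartheta_l\neq1$, then $|P_lz|\leq5L\sqrt\ee=\alpha/20$. Suppose that this happens for two indices $l<l'$. Put
$$w=-\sin(l\alpha)z'+\cos(l\alpha)z''\,,\qquad\beta=(l'-l)\alpha\,.$$
Then $P_{l'}z=\cos\beta\,P_lz+\sin\beta\,w$ and $\sin\beta\geq\alpha/2$, so $|w|\leq1/5$. This contradicts $|P_lz|^2+|w|^2=1$. Thus $\vartheta_l=1$ with at most one exception.

The component of $P_l^*e_l$ orthogonal to $\Hm_I$ has norm at most $3L\alpha\sqrt\ee=300L^2h/q^2$. We add it to the term $r$. This gives $u_L=u_0+hX(u_0)+r+e$ with $e\in\Hm_I$, $|e|\leq3L\sqrt h/q$ and
$$|r|\leq h\Big(\frac{\sup|X|}L+\frac{LC_1}q+\frac{300L^3}{q^2}\Big)+O(h^{3/2})\,.$$
Moreover $|H|\leq LC_1h/q$ and $|\varphi_H^t(u_0)-u_0|\leq4L\sqrt h/q$. Now choose $L$, then $q$, and then $h_0$.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\eta\in(0,1)$ and $h=1/N<h_0$, with $N\geq2$. Split $\N$ into infinite sets $I^1,\dots,I^N$. Let $H^j$ be given by Proposition \ref{round} for $s=(j-1)h$ and $I=I^j$, and set
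$$H_t=N\,H^j_{Nt-j+1}\qquad\text{for }(j-1)h\leq t\leq jh\,.$$
This is a $\Gc$-invariant function of class $C_b^\infty$. It satisfies $|H|\leq\eta$ and vanishes where required.

For $u\in\Ee_0$ put $u_j=\varphi_H^{jh}(u)$ and $w_j=f^{jh}(u)$. Then
\begin{align*}
u_j&=u_{j-1}+hX_{(j-1)h}(u_{j-1})+r_j+e_j\,,\\
w_j&=w_{j-1}+hX_{(j-1)h}(w_{j-1})+r_j'\,,
\end{align*}
where $|r_j'|\leq Ch^2$ and $C$ depends only on $X$. The vectors $e_j$ are mutually orthogonal, so
$$|e_1+\dots+e_j|^2\leq N\eta^2h=\eta^2\,.$$
If $\ell$ is a Lipschitz constant of $X$, summation gives
$$|u_j-w_j|\leq2\eta+Ch+\ell h\sum_{n<j}|u_n-w_n|\,.$$
By the discrete Gronwall inequality $|u_j-w_j|\leq e^\ell(2\eta+Ch)$. During a time step the two orbits move by at most $\sqrt h$ and $h\sup|X|$ respectively. Choosing $\eta$ small and then $N$ large, and passing to $\M$, we obtain Theorem \ref{main}. \qed

\section{The loss of rigidity}

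\subsection{The Arnold conjecture}

By the Main Theorem it suffices to find ordinary flows with the desired behaviour. The approximating Hamiltonians vanish near $t=0,1$, so they extend periodically.

\begin{proof}[Proof of Theorem \ref{arnold}]
$(i)$ Let $X$ be the constant field of length $\frac12$ in the direction of $\re z_1$, and let $\delta=\frac1{10}$. The lifted Hamiltonian flow increases $\re z_1$ in each period by an amount between $\frac25$ and $\frac35$. Both claims follow.

$(ii)$ Identify $\Hm$ with $\Lc$ and consider on the unit sphere the field
\begin{equation}\label{drift}
X(z)=\big(m_z-\tfrac12\big)z\,.
\end{equation}
It is equivariant, and $\langle z,X(z)\rangle=0$ by \eqref{subst}. So it is the lift of a $C_b^\infty$-field on $\PP(\Hm)$, which we regard as a field on $M\times\PP(\Hm)$.

Fix $x\in[0,1]$. By \eqref{subst} the function $\mu=m_z(x)$ satisfies
\begin{equation}\label{logistic}
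d\mu[X]=\mu^2-\mu\,.
\end{equation}
Hence $f^1$ maps $\{\mu\leq\frac12\}$ into $\{\mu\leq(1+e)^{-1}\}$. Since $\mu$ is 2-Lipschitz, Theorem \ref{main} with $\delta=\frac1{100}$ gives $H$ such that $\varphi_H^1$ maps $\{\mu\leq\frac12\}$ into $\{\mu\leq\frac3{10}\}$, for all $x$ at once. Given $u=(p,[z])$, choose $x$ with $m_z(x)=\frac12$. Then all forward iterates of $u$ lie in $\{\mu\leq\frac3{10}\}$, so their distance from $u$ is at least $\frac1{10}$.

$(iii)$ Again let $\Hm=\Lc$, and let $c_0\in\Lc$ be a unit vector with values in $\ran S_2$. Choose smooth functions $\beta,\beta_0$ with $\beta=1$ on $[0,4]$, $\beta=0$ on $[5,\infty)$, $\beta_0=1$ on $[0,1]$ and $\beta_0=0$ on $[2,\infty)$. Put
$$\Phi(z)=z+\beta\big(m_z+|z|^2\big)(S_1-1)z+\beta_0(|z|^2)\,c_0\,.$$
Then $\Phi-\mathrm{id}$ is of class $C_b^\infty$ and vanishes for $|z|^2\geq5$.

We claim that $|\Phi|\geq1$. For $|z|^2\leq2$ we have $|\Phi(z)|^2=|z|^2+\beta_0(|z|^2)^2\geq1$. For $|z|^2\geq2$ we have $|\Phi(z)(x)|=|z(x)|$ outside the set $\{4<m_z+|z|^2<5\}$, which carries mass at most $1$.

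Let $\psi^t$ be the flow of $i\Phi$. For $|z|^2\geq5$ it is the rotation $e^{it}$. For $|z|^2\leq5$ we have $\psi^t(z)=z+it\Phi(z)+O(t^2)$ uniformly. So $\inf_z|\psi^\theta(z)-z|>0$ for small $\theta>0$. The isotopy $e^{-i\theta t}\psi^{\theta t}$ is generated by a $C_b^\infty$-field with bounded support. Approximate it on $M\times\Hm$ by the flow of a Hamiltonian $H'$ as in Theorem \ref{main}. Then
$$H_t(p,z)=\tfrac\theta2|z|^2+H'_t(p,e^{-i\theta t}z)\,,\qquad t\in[0,1]\,,$$
has the time one map $e^{i\theta}\varphi^1_{H'}$, which is as close to $\mathrm{id}_M\times\psi^\theta$ as we wish.
\end{proof}

\subsection{The action functional}

Let $\M$ be $\T^\infty$ or $\T^{2n}\times\Hm$, with $n\geq0$. As in \cite{He,HZ} we write contractible loops as $x=[x_0]+\sum_{k\neq0}e^{2\pi ikt}x_k$ and use the $H^{1/2}$-norm given by $|x_0|^2+2\pi\sum|k||x_k|^2$. Let $\PP^\pm$ be the projections onto the positive and negative frequencies, and let $j^*$ be the adjoint of the inclusion $H^{1/2}\subset L^2$. Then
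$$A_H(x)=-\tfrac12\big(\|\PP^+x\|^2-\|\PP^-x\|^2\big)+\int_0^1H_t(x(t))\,dt$$
has the gradient $\nabla A_H(x)=-\PP^+x+\PP^-x+j^*\nabla H(x)$.

\begin{cor}\label{PS}
The Hamiltonians of Theorem \ref{arnold} on $\T^\infty$ and on $\T^{2n}\times\Hm$ satisfy $\inf_x\|\nabla A_H(x)\|>0$. So $A_H$ has no Palais-Smale sequence at any level.
\end{cor}
\begin{proof}
Let $r=\nabla A_H(x)$ and $y=x+\PP^+r-\PP^-r$. Then
$$-\PP^+y+\PP^-y+j^*\nabla H(x)=r_0\,,$$
where $r_0$ is the mean of $r$. Comparing Fourier coefficients, we see that $y$ is an $H^1$-loop with $\dot y=i\nabla H(x)-ir_0$. If $\ell$ is a Lipschitz constant of $\nabla H$, then
$$\|\dot y-i\nabla H(y)\|_{L^2}\leq(\ell+1)\|r\|\,.$$
Since $y(1)=y(0)$, Gronwall's inequality gives $\dist(\varphi_H^1(y(0)),y(0))\leq e^\ell(\ell+1)\|r\|$. The left hand side has a positive lower bound.
\end{proof}

On $\Hm$ the Hamiltonian $\frac\theta2|z|^2$ has exactly one 1-periodic orbit, and this orbit is non-degenerate. Therefore no Morse or Floer complex generated by periodic orbits can have a homology which is invariant under $C_b^\infty$-perturbations with bounded support.

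\subsection{The Weinstein conjecture}

We now need an autonomous Hamiltonian. It is natural to let the Hopf flow provide the time dependence, but the Hopf fibration has no global angle. Lemma \ref{swindle} supplies an operator valued one.

For $z\neq0$ let $V,W:K\lo\Hm\otimes K\cong K$ be the isometries given by tensoring with $z/|z|$ and with its complex conjugate. Then $Q(z)=\Wc(V,W)$ is unitary, its derivatives are bounded for $|z|\geq\frac12$, and
\begin{equation}\label{clock}
Q(e^{2\pi it}z)=e^{2\pi it}Q(z)\,.
\end{equation}

Let $B$ be a continuous map from $\mS^1$ to the bounded operators on $K$. The spectral theorem for $Q$ defines an operator $B(Q)$ on $K\otimes K$. For smooth $B$ it equals $\sum_n\hat B_n\otimes Q^n$, where $\hat B_n$ are the Fourier coefficients. The map $B\mapsto B(Q)$ is a unital $*$-homomorphism, so $\|B(Q)\|\leq\sup\|B\|$.

Let $M$ be a point. Let $\lambda$ be lifted from $\PP(\Hm)$ and let $A$ be the family of Proposition \ref{exist}. We define
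$$\mathbf A_t(m,z)=\sum_{n\in\Z}e^{2\pi int}\hat A_n(m,z)\otimes Q(z)^n\,,$$
with the value $0$ near $z=0$, where $A$ vanishes. Since $A$ is invariant under the circle action, \eqref{clock} gives
\begin{equation}\label{cov}
\mathbf A_t(m,z)=\mathbf A_0(m,e^{2\pi it}z)\,.
\end{equation}

\begin{lem}\label{clocked}
For suitable $q$ and $k$, the family $\mathbf A$ is a pump for $\lambda$ on $K\otimes K$ of strength $k$ and error $k/100$.
\end{lem}
\begin{proof}
The coefficients $\hat A_n$ and their derivatives decay faster than any power of $n$, and the derivatives of $Q^n$ grow polynomially. So $\mathbf A\in C_b^\infty$.

The operator $\mathbf A_t$ is obtained by inserting $Q$ into $\theta\mapsto A_{t+\theta}$. Hence it is self-adjoint, and its propagator $\mathbf R_t$ is obtained by inserting $Q$ into the propagators of the shifted families. We split
$$d_z\mathbf A_t=\sum_ne^{2\pi int}\,d_z\hat A_n\otimes Q^n+\sum_ne^{2\pi int}\hat A_n\otimes d(Q^n)\,.$$
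By the homomorphism property and Proposition \ref{exist}$(i)$, the first sum contributes $kg(m)\lambda$ to $\int_0^1\mathbf R_t^*\,d_z\mathbf A_t\,\mathbf R_t\,dt$, up to an error $C_0k/q$.

The second sum has norm at most $\|dQ\|\sum|n|\,\|\hat A_n\|$. By Proposition \ref{exist}$(iii)$ this is bounded by a constant $C(q)$ which is independent of $k$. The total error is $C_0k/q+C(q)$. We choose first $q$ and then $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wein}]
Identify $\Hm$ with $\Lc=L^2([0,1],K\otimes K)$. Let $X=\lambda^\sharp$ be the lifted field which equals \eqref{drift} on the unit sphere. Let $G$ be the function \eqref{G} for the pump of Lemma \ref{clocked}, and set
$$F(z)=\ee\,G_0\big(z,\ee^{-1/2}z\big)\,,\qquad H(z)=\pi|z|^2+F(z)\,.$$
Only $\ee$ remains to be chosen. We have $F=O(\ee)$ and $dF=O(\sqrt\ee)$. So for small $\ee$ the level $\Sigma$ is a radial graph over the unit sphere, uniformly transverse to the radial field, on which $|z|=1+O(\ee)$.

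\smallskip
{\bf Step 1:} We estimate the change of mass during one turn. Let $z(t)$ be an orbit on $\Sigma$. By \eqref{cov} the curve $w(t)=e^{-2\pi it}z(t)$ is an orbit of $\ee\,G_t(w,\ee^{-1/2}w)$. This is the reservoir Hamiltonian with $P=1$ and $c=0$.

Fix $x$ and put $\mu(t)=m_{z(t)}(x)=m_{w(t)}(x)$. By Lemma \ref{frozen}$(ii)$ the term $Z$ in \eqref{eqs} does not change $\mu$. Therefore
$$\dot\mu=2\ee\re\big\langle1_{[0,x]}w,Y_t\big\rangle\,,\qquad|\dot\mu|\leq C_2\ee\,.$$
We now insert $w(t)=w(0)+O(\sqrt\ee)$, the estimate \eqref{impulse} with $\vartheta=1$ and $c_\omega=1$, and \eqref{logistic}. For small $\ee$ this yields, uniformly in $x$ and in the orbit,
$$\mu(1)-\mu(0)\leq\ee k\Big(\mu(0)^2-\mu(0)+\frac3{100}\Big)\,.$$
The right hand side is at most $-\ee k/8$ if $\mu(0)\in[\frac14,\frac34]$. As $H$ is autonomous, the same holds on every interval $[n,n+1]$.

\smallskip
{\bf Step 2:} We exclude returns. Assume $C_2\ee\leq\frac1{24}$ and choose $x$ with $\mu(0)=\frac12$. By Step 1 and induction
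$$\mu(n)\leq\max\Big\{\frac12-\frac{n\ee k}8\,,\ \frac14+C_2\ee\Big\}\,.$$
Hence $\mu(t)\leq\frac13$ for all $t\geq T:=1+2/(\ee k)$. Since $|\mu(t)-\mu(0)|\leq3|z(t)-z(0)|$, we obtain
$$|z(t)-z(0)|\geq\tfrac1{18}\qquad\text{for }t\geq T\,.$$

If $t_0\leq t\leq T$, choose an integer $n\leq2T/t_0$ with $nt\in[T,2T]$. With a Lipschitz constant $\ell$ of $X_H$ we get
$$\tfrac1{18}\leq|z(nt)-z(0)|\leq n\,e^{2\ell T}|z(t)-z(0)|\,.$$
Both lower bounds are independent of the orbit.
\end{proof}

\subsection{$C^0$-rigidity and Hofer's metric}

Let $\Ham(\M)$ be the group of time one maps of $C_b^\infty$-Hamiltonians. Hofer's pseudo-norm $\|\varphi\|$ is the infimum of $\int_0^1(\sup H_t-\inf H_t)\,dt$ over all such Hamiltonians generating $\varphi$. It is subadditive and invariant under conjugation and inversion.

\begin{cor}\label{hofer}
For each of the three phase spaces, there are non-symplectic diffeomorphisms which are uniform limits of elements of $\Ham(\M)$, and Hofer's pseudo-norm is degenerate. On $\Hm$ it vanishes on every map generated by a $C_b^\infty$-Hamiltonian with bounded support.
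\end{cor}
\begin{proof}
The first claim is immediate from Theorem \ref{main}. For the others we use the commutator argument of Y. Eliashberg and L. Polterovich \cite{EP}. If $\varphi_1,\varphi_2$ are supported in $D$ and $\psi(D)\cap D=\emptyset$, then $[\varphi_1,\varphi_2]=[[\varphi_1,\psi],\varphi_2]$. Hence $\|[\varphi_1,\varphi_2]\|\leq4\|\psi\|$.

Suppose that the flow of some $C_b^\infty$-field moves $D$ to a set at positive distance from $D$. By Theorem \ref{main} we can then take $\|\psi\|$ arbitrarily small, so $\|[\varphi_1,\varphi_2]\|=0$. This applies to small Darboux balls in $\M$, which support non-commuting maps. It also applies to all balls in $\Hm$.

Finally let $\varphi$ be generated by a Hamiltonian $H$ on $\Hm$ which is supported in a ball of radius $\rho$. Let $(e_j)_{j\in\Z}$ be an orthonormal basis. Write the shift of this basis as $S=e^{iB}$, with $B$ bounded and self-adjoint. After a translation the ball has centre $3\rho e_0$. Then $\sum_{j\geq0}H\circ S^{-j}$ is of class $C_b^\infty$ and generates a map $\varphi_1$. A radial cut-off of $\frac12\langle z,Bz\rangle$ generates a map $\varphi_2$ which equals $S$ for $|z|\leq5\rho$. Both have bounded support, and $\varphi=[\varphi_1,\varphi_2]$. So $\|\varphi\|=0$.
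\end{proof}

\end{document}
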